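# Quantum simulation of nonlinear spectroscopy at a cost set by equilibrium fluctuations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quantum algorithms for nonlinear response pay for the operator norm of the pump. For a pump with $r$ local terms, the best existing sampling methods use of order $r^{2m}/\epsilon^2$ shots to estimate an $m$th-order response within $\epsilon$. We show that the norm can be replaced by the equilibrium fluctuations of the pump. The main tool is an inequality that bounds real-time multipoint correlators by a static moment, at any positive temperature and uniformly in the times. It gives an ancilla-free shift rule that accepts noncommuting and incommensurate pump terms, allows arbitrary pulse shapes, and uses logarithmically many pump settings. For Gibbs states with exponentially decaying correlations, and for a class of gapped ground states that includes the toric code, the rule needs $\widetilde O(r^m/\epsilon^2)$ shots. For a local observable at time $t$ in $D$ dimensions, it needs $\widetilde O((1+t)^{Dm}/\epsilon^2)$ shots, whatever the system size. Both bounds are optimal up to logarithms when the detector is a black box.

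---

Nonlinear spectroscopy resolves couplings and quasiparticle interactions that leave no trace in linear response [1]. In most experiments the field illuminates many sites at once. The dependence of a quantum algorithm on the extent of the pump therefore decides whether it can simulate such experiments at scale.

Xiong, Wang, Cai and Yuan [2] recently obtained nonlinear responses from finitely many impulsive pump amplitudes, using the generalized parameter-shift rule (GPSR) [3]. Their method needs one setting per eigenvalue difference of the pump, and $O(r^{2m+1}/\epsilon^2)$ shots when there are $O(r)$ differences. This condition is restrictive: even $\sum_{j=1}^r f_jX_j$ has $3^r$ differences if the $f_j$ are rationally independent. Bandwidth-based shift rules [4,5] remove the condition and cost $O(r^{2m}/\epsilon^2)$ shots, as do term-by-term methods [6,7]. Exact shift rules cannot have smaller weights, since the fastest Fourier mode forces an $m$th-derivative rule to have total weight at least the $m$th power of the spectral width. Fault-tolerant algorithms [8–10] achieve $1/\epsilon$ scaling, but pay the pump normalization, of order $r$, at each insertion. Ref. [10] recovers part of this factor at first order.

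In this work, we halve the exponent of $r$ at every order. An extensive pump has norm of order $r$, but its equilibrium fluctuations are typically of order $\sqrt r$. For one kick at first order, the role of the variance is familiar from quantum metrology [11]. The difficulty in nonlinear spectroscopy is that later pulses act on a driven state after arbitrarily long interacting evolution. We prove that static fluctuations still control these pulses. We then combine this with the light cone and give matching lower bounds.

Several ingredients are established. Fitting signals at several field strengths is common practice [12,13], and polynomial differentiation has been combined with locality in Hamiltonian learning [14]. Our proof also uses thermal Hölder inequalities [15], complex interpolation [16] and locality in imaginary time [17]. Replacing a norm by its value on the relevant states is known from low-energy Hamiltonian simulation [18]. To our knowledge, the time-uniform inequality and the resulting complexities are new.

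## Results

### Response coefficients and the effective pump norm

Consider $N$ finite-dimensional spins with Hamiltonian $H_0=\sum_Z\Phi_Z$. Each term acts on at most $q$ spins, and $\sum_{Z\ni i}\|\Phi_Z\|\le g$ for every spin $i$. Each pump $B_a=\sum_j b_{a,j}$ has at most $r$ Hermitian terms, each of norm at most one and acting on at most $q$ spins. The terms need not commute.

The system starts in a state $\rho$ and evolves for $0\le t'\le t$ under

$$
H_0+\sum_a\eta_a h_a(t')B_a,\qquad \int|h_a(t')|\,dt'\le1 .
$$

The envelopes $h_a$ may contain $\delta$ kicks. Let $G(\vec\eta)$ be the final expectation value of an observable $A$ with $\|A\|\le1$. One shot returns a number in $[-1,1]$ with mean $G(\vec\eta)$.

Given channels $a_1,\dots,a_m$, let $\beta_a$ count the occurrences of $a$, and put $\vec\beta!=\prod_a\beta_a!$. As in Ref. [2], the target is

$$
\chi=\frac1{\vec\beta!}\,\partial_{\eta_{a_1}}\cdots\partial_{\eta_{a_m}}G(\vec0).
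\tag{1}
$$

Single kicks in $m$ distinct channels give the Kubo nested commutator. Windowed oscillating envelopes give frequency-resolved responses.

Subtracting a constant from a pump changes only a global phase. Write $\bar B_a=B_a-c_a$, with real $|c_a|\le r$, and $\bar B_a(t')=e^{iH_0t'}\bar B_ae^{-iH_0t'}$. Let $\|\cdot\|_p$ denote the Schatten norm. We call $\Lambda>0$ an *effective norm of order $n$* if

$$
\|X_1X_2\cdots X_k\,\rho^{1/2}\|_2\le\Lambda^k\qquad(1\le k\le n)
\tag{2}
$$

whenever each $X_i$ has the form $\bar B_a(t')$ with $t'$ in the support of $h_a$. The value $\Lambda=2r$ always qualifies.

### Shift rule governed by the effective norm

Choose $n\ge m$ with the same parity as $m$, and set

$$
R=\frac{n}{4em\Lambda},\qquad x_j=R\cos\frac{j\pi}{n}\quad(0\le j\le n).
$$

Let $w_j$ be the $m$th derivative at zero of the $j$th Lagrange basis polynomial for these nodes. For uniformly random signs $s\in\{\pm1\}^m$, put $\vec u_s=\sum_i s_i\vec e_{a_i}$, where $\vec e_a$ is the unit vector of channel $a$. The rule is

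$$
\boxed{\;\mathcal R[G]=\frac1{m!\,\vec\beta!}\;\mathbb E_s\Big[s_1\cdots s_m\sum_{j=0}^n w_j\,G(x_j\vec u_s)\Big].\;}
\tag{3}
$$

It uses at most $2^m(n+1)$ settings. Each is an ordinary driven evolution followed by a measurement of $A$.

**Theorem 1.** *Let $\Lambda$ be an effective norm of order $n+1$, and put $W=(30\Lambda)^m$. The absolute weights in Eq. (3) sum to at most $W$, and*

$$
|\mathcal R[G]-\chi|\le2^{-n-1}W.
$$

*If $2^{-n}W\le\epsilon$, then $\lceil8W^2\epsilon^{-2}\ln(2/\delta)\rceil$ shots estimate $\chi$ within $\epsilon$ with probability at least $1-\delta$.*

The proof is in Appendix A. The rule has a bias, but the bias decays exponentially in $n$ while $W$ depends on $n$ only through $\Lambda$. This is how it avoids the limit on exact rules.

### Real-time correlators from static fluctuations

Define $\tau=1/(4gq)$ and $\lambda=\ln(3r)$.

**Theorem 2.** *The following bounds give Eq. (2) for all real times.*

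*(i) Let $\rho\propto e^{-H_0/T}$ with $T>0$, and let $c_a=\operatorname{Tr}\rho B_a$. Put $\mu_p=\max\{1,\max_a(\operatorname{Tr}\rho|\bar B_a|^p)^{1/p}\}$. An effective norm of order $n$ is*

$$
\Lambda=e\,\mu_p\qquad\text{for any }p\ge n\max\{2,\lambda/(\tau T)\}.
\tag{4}
$$

*(ii) Let $H_0\ge0$ and $H_0\rho=0$. Suppose that $\bar B_a^2\le\sigma^2(1+H_0/E)$ for all $a$, with $\sigma\ge1$ and $E>0$. An effective norm of order $n$ is*

$$
\Lambda=e\,\sigma\sqrt{1+n\lambda/(\tau E)}.
\tag{5}
$$

The proof is in Appendix B. Part (i) assumes no lattice geometry, no decay of correlations and no high temperature. In any few-body Gibbs state, one equal-time moment of logarithmic order bounds the measurement cost of every pulse sequence.

### Measurement cost in lattice systems

Now place the spins on a $D$-dimensional cubic lattice. All terms have bounded diameter, and each site meets a bounded number of pump terms. We consider two classes of states.

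**(C) Clustering Gibbs states.** The state is thermal with $T>0$. There are constants $K,\xi$ such that

$$
|\operatorname{Tr}\rho\,\bar b_1\cdots\bar b_k|\le K^ke^{-d/\xi}
\tag{6}
$$

for every product of centered terms $\bar b=b-\operatorname{Tr}\rho b$ from one channel in which one factor is at distance at least $d\ge1$ from all the others. This follows from ordinary exponential decay of correlations.

**(G) Ground states with local defects.** Here $H_0\ge0$ and $H_0\rho=0$. In each channel, every term $b_j$ has a projector $Q_j$ supported within bounded distance of it. With $P_j=1-Q_j$, these satisfy

$$
P_jb_jP_j\propto P_j,\qquad H_0\ge E\sum_jQ_j
\tag{7}
$$

for a constant $E>0$. Thus a pump term can fluctuate only near a defect or by creating one, and defects cost energy.

Let $r_*=\min\{r,(1+t)^D\}$. The notation $\widetilde O$ hides powers of the logarithm of its argument. Constants may depend on $m$, $D$, the local parameters, $T$, and the constants in (C) or (G). They do not depend on $N$, $r$, $t$ or the pulse shapes.

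**Theorem 3 (main result).** *Assume (C) or (G), and let $0<\epsilon\le1/2$. The rule (3) estimates $\chi$ within $\epsilon$, with probability at least $2/3$, using $O(\log(2r/\epsilon))$ settings and*

$$
\boxed{\;N_{\rm tot}=\widetilde O\big(r^m/\epsilon^2\big)\;}
$$

*shots. If $A$ has support of bounded diameter, or is an average of such observables of norm at most one, then $r$ can be replaced by $r_*$ in both bounds.*

The proof is in Appendix C. The second statement applies with the full pump switched on. It has two further consequences.

First, taking $\epsilon=1/2$ in the proof bounds the response itself. For local observables,

$$
|\chi|=\widetilde O\big(r_*^{m/2}\big).
\tag{8}
$$

This is the square root of the volume estimate $t^{Dm}$ given by Lieb–Robinson bounds for multicommutators [19].

Second, suppose that a block encoding of $A$ and a unitary preparing a purification of $\rho$ are available, together with their inverses. Amplitude estimation [20] at each setting, to precision $\epsilon/(2W)$, then needs $\widetilde O(W/\epsilon)$ coherent runs in total. Table I compares the costs.

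**Table I.** Costs at fixed $m$, up to logarithms, under (C) or (G). Earlier methods are translated to our normalization, and the last column grants them truncation to the light cone.

| Method | Any observable | Local observable |
|---|---|---|
| GPSR with $O(r)$ differences [2], shots | $r^{2m+1}/\epsilon^2$ | $r_*^{2m+1}/\epsilon^2$ |
| Bandwidth or termwise rules [4–7], shots | $r^{2m}/\epsilon^2$ | $r_*^{2m}/\epsilon^2$ |
| **This work, shots** | $r^m/\epsilon^2$ | $r_*^m/\epsilon^2$ |
| Block-encoded pump [8–10], coherent runs | $r^m/\epsilon$ | $r_*^m/\epsilon$ |
| **This work, coherent runs** | $r^{m/2}/\epsilon$ | $r_*^{m/2}/\epsilon$ |

### Optimality of the scaling

A lower bound on measurements requires something to be unknown. We take the detector to be a black box for $A=\theta A_0$, where $A_0^2=1$ and $\theta\in[-1,1]$ is unknown. A shot measures $A_0$ and multiplies the outcome by an independent random sign of mean $\theta$. A coherent call applies a block encoding of $A$. The algorithm knows everything else and may use arbitrary ancillas, controls and adaptivity.

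**Theorem 4.** *Fix $\vec\beta$ and $D$, and let $r\ge3^Dm$ and $t\ge1$. There is a constant $c>0$ for which the following systems exist:*

*(a) a system obeying (G), with a single-site $A_0$ whose response satisfies $\chi_0\ge c\,r_*^{m/2}$;*

*(b) at any fixed $T>0$, a system obeying (C), with a nonlocal $A_0$ whose response satisfies $\chi_0\ge c\,r^{m/2}$, where $c$ may depend on $T$.*

*In either system, estimating $\chi$ within $\epsilon\le\chi_0/4$ with probability $2/3$ requires at least $\chi_0^2/(54\epsilon^2)$ shots, or $\chi_0/(12\epsilon)$ coherent calls.*

The proof is in Appendix D. In this model, all four of our entries in Table I are optimal up to logarithms. Part (a) also shows that the exponent in Eq. (8) is sharp.

### Applications to spin chains and the toric code

*Thermal systems.* Covariances decay exponentially above a size-independent temperature in every dimension [21], which gives (C). In open chains with translation-invariant finite-range interactions, they decay exponentially at every $T>0$ [22]. Applying that bound on each side of the isolated factor gives Eq. (6).

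The XXZ chain of Ref. [2] is therefore covered at every positive temperature, for every anisotropy $\Delta$ and field $h_e$. For a third-order signal with a collective pump, the cost falls from $N^7$ in Ref. [2], or $N^6$ with bandwidth rules, to $\widetilde O(N^3)$ at fixed accuracy. With a local probe it falls from $t^6$ to $\widetilde O(t^3)$.

*Polarized ground states.* Let $n_i=(1-Z_i)/2$, and subtract the energy of the fully polarized state from the XXZ Hamiltonian. Each bond obeys

$$
\tfrac14\big[X_iX_j+Y_iY_j+\Delta(Z_iZ_j-1)\big]\ge-\tfrac12(1+|\Delta|)(n_i+n_j).
$$

Hence $H_0\ge(h_e-1-|\Delta|)\sum_in_i$. For $h_e>1+|\Delta|$, condition (G) holds for every local pump, with $P_j=\prod_{i\in\operatorname{supp}b_j}(1-n_i)$.

*Toric code.* Take positive couplings and a torus large compared with the range of the pump terms. Let $P_j$ impose all stabilizers in a fixed box around $b_j$. A Pauli string in the support of $b_j$ either anticommutes with one of these stabilizers or is a product of them [23]. Hence $P_jb_jP_j\propto P_j$. Each stabilizer belongs to boundedly many boxes, which gives the energy inequality in Eq. (7). Theorem 3 thus covers collective pumps on any toric-code ground state.

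*A single kick.* For one kick on a stationary state, Eq. (2) involves only $\|\bar B^k\rho^{1/2}\|_2=(\operatorname{Tr}\rho\bar B^{2k})^{1/2}$. Then $\mu_{2n}$ is an effective norm of order $n$. Theorem 3 follows from Eq. (6) alone, so it also covers every unique gapped ground state [24].

## Discussion

The cost of nonlinear spectroscopy is set by how strongly the pump fluctuates in equilibrium. This removes the need to know or restrict its spectrum and halves the exponent in both the pump size and the light-cone volume. Hardware errors benefit in the same way. A bias of at most $\zeta$ in each measured signal changes the estimate by at most $W\zeta$, and $W$ now scales as $r^{m/2}$.

The gain is asymptotic. The constants and logarithms are not optimized, and the exact GPSR remains preferable for a pump on a few sites. The rule needs an upper bound on the effective norm. We count runs, and each run still requires state preparation and time evolution. The lower bounds concern black-box measurements and do not assert classical hardness.

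Two cases remain open. We have not proved the square-root gain for multipulse protocols in ground states outside (G), which include the gapless chain in the experiment of Ref. [2]. We also do not know whether the local bound is tight within class (C), since our local example is a ground state.

## Appendix A: Derivation of the shift rule

A $\delta$ kick can be treated as an interval of auxiliary time during which $H_0$ is switched off. This preserves pulse areas and freezes the interaction-picture operators, so the arguments below include kicks.

### A.1 Size of the weights

We show that

$$
\sum_j|w_j|\le(n/R)^m.
\tag{A1}
$$

This is a form of V. Markov's coefficient inequality [25]. By scaling, take $R=1$. Let $\nu\in\{0,1\}$ be the common parity of $m$ and $n$, and let $d=(n-\nu)/2$. Symmetry gives $w_{n-j}=(-1)^mw_j$.

The numbers $y_j=x_j^2$, for $0\le j\le d$, are nonnegative and decreasing. Define

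$$
p_j(y)=\prod_{0\le i\le d,\ i\ne j}\frac{y-y_i}{y_j-y_i}.
$$

The weights differentiate every polynomial of degree at most $n$ exactly. Applying them to $x^\nu p_j(x^2)$ shows that $w_j$ is a positive multiple of the coefficient of $y^{(m-\nu)/2}$ in $p_j$.

In the numerator of $p_j$, that coefficient is a nonnegative elementary symmetric polynomial times a sign independent of $j$. The denominator has sign $(-1)^j$. Hence all nonzero $(-1)^jw_j$ have the same sign, and symmetry extends this to $j>d$.

The Chebyshev polynomial satisfies $\mathsf T_n(x_j)=(-1)^j$, so $\sum_j|w_j|=|\mathsf T_n^{(m)}(0)|$. Its differential equation gives $\mathsf T_n^{(k+2)}(0)=-(n^2-k^2)\mathsf T_n^{(k)}(0)$. Together with $|\mathsf T_n(0)|\le1$ and $|\mathsf T_n'(0)|\le n$, this proves Eq. (A1).

### A.2 Taylor remainder

Fix $s$ and let $f_s(x)=G(x\vec u_s)$. The interaction-picture propagator $U_x$ is generated by $xV(t')$, where

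$$
V(t')=\sum_{i=1}^ms_ih_{a_i}(t')\bar B_{a_i}(t').
$$

With $\Psi=U_x(t,0)\rho^{1/2}$, we have $f_s(x)=\langle\Psi,A(t)\Psi\rangle$ in the Hilbert–Schmidt inner product.

Iterating Duhamel's formula gives $\Psi=\sum_{l\le k}x^l\Psi_l+\mathcal E_k$. Here $\Psi_l$ is the $l$th Dyson coefficient applied to $\rho^{1/2}$, and

$$
\mathcal E_k=(-ix)^{k+1}\int_{t\ge t_1\ge\dots\ge t_{k+1}\ge0}U_x(t,t_1)\,V(t_1)\cdots V(t_{k+1})\rho^{1/2}\,dt_1\cdots dt_{k+1}.
$$

For real $x$, the propagator on the left is unitary. The total pulse area in $V$ is at most $m$. Setting $y=m\Lambda|x|$, Eq. (2) gives, for $k\le n$,

$$
\|x^k\Psi_k\|_2\le\frac{y^k}{k!},\qquad\|\mathcal E_k\|_2\le\frac{y^{k+1}}{(k+1)!}.
$$

Let $F_s$ be the degree-$n$ Taylor polynomial of $f_s$. Then

$$
f_s-F_s=\langle\mathcal E_n,A(t)\Psi\rangle+\sum_{k=0}^nx^k\langle\Psi_k,A(t)\mathcal E_{n-k}\rangle.
$$

Since $\|\Psi\|_2=1$, the binomial theorem yields, for $|x|\le R$,

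$$
|f_s(x)-F_s(x)|\le\frac{(2y)^{n+1}}{(n+1)!}\le\Big(\frac{2ey}{n+1}\Big)^{n+1}\le2^{-n-1}.
\tag{A2}
$$

### A.3 Mixed derivatives and sampling

We have $f_s^{(m)}(0)=(\sum_is_i\partial_{\eta_{a_i}})^mG(\vec0)$. After multiplication by $s_1\cdots s_m$ and averaging, only terms containing each index $i$ exactly once survive. Therefore

$$
\mathbb E_s\big[s_1\cdots s_mf_s^{(m)}(0)\big]=m!\,\vec\beta!\,\chi.
$$

Thus Eq. (3) returns exactly $\chi$ if each $f_s$ is replaced by $F_s$. By Eq. (A1), its total weight is at most

$$
\frac{(4em\Lambda)^m}{m!}\le(4e^2\Lambda)^m\le W.
$$

Equation (A2) now gives the bias bound.

In each shot, draw $s$ uniformly and draw $j$ with probability $|w_j|/\|w\|_1$. Multiply the measured outcome by $s_1\cdots s_m\operatorname{sgn}(w_j)\|w\|_1/(m!\vec\beta!)$. The result lies in $[-W,W]$ and has mean $\mathcal R[G]$. Hoeffding's inequality with tolerance $\epsilon/2$ completes the proof of Theorem 1. ∎

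## Appendix B: Time-uniform bounds on real-time correlators

### B.1 Short imaginary times

After $k-1$ commutators with $H_0$, a pump term $b$ is a sum of operators on at most $kq$ spins. The next commutator multiplies the sum of their norms by at most $2gkq$. Hence $\|\operatorname{ad}_{H_0}^kb\|\le(2gq)^kk!$, as in Ref. [17]. Summing the series gives $\|e^{\tau H_0}be^{-\tau H_0}\|\le2$, and so

$$
\|e^{\tau H_0}\bar B_ae^{-\tau H_0}\|\le3r.
\tag{B1}
$$

**Lemma.** *Let $F$ commute with $H_0$. Suppose that $\|F\|_p\le1$ and $\|\bar B_aF\|_p\le\mu$, where $\mu\ge1$ and $2\le p\le\infty$. Then, for all real $t'$ and $0\le y\le\tau/\lambda$,*

$$
\|e^{yH_0}\bar B_a(t')e^{-yH_0}F\|_p\le e\mu.
\tag{B2}
$$

*Proof.* The function $\varphi(z)=e^{zH_0}\bar B_ae^{-zH_0}F$ is analytic and bounded on $0\le\operatorname{Re}z\le\tau$. Since $F$ commutes with $H_0$, changing $\operatorname{Im}z$ conjugates $\varphi(z)$ by a unitary. Its $p$-norm is therefore at most $\mu$ on the left boundary and, by Eq. (B1), at most $3r$ on the right boundary. The three-lines theorem gives

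$$
\|\varphi(y+it')\|_p\le\mu^{1-y/\tau}(3r)^{y/\tau}\le e\mu.\qquad∎
$$

### B.2 Gibbs states

Take $F=\rho^{1/p}$, so that $\|F\|_p=1$. The Araki–Lieb–Thirring inequality [26] states that $\operatorname{Tr}(YXY)^\alpha\le\operatorname{Tr}Y^\alpha X^\alpha Y^\alpha$ for $X,Y\ge0$ and $\alpha\ge1$. With $\alpha=p/2$, it gives

$$
\|\bar B_aF\|_p^p=\operatorname{Tr}(F\bar B_a^2F)^{p/2}\le\operatorname{Tr}\rho|\bar B_a|^p\le\mu_p^p.
$$

For $k\le n$, we distribute a small power of $\rho$ through the product:

$$
X_1\cdots X_k\rho^{1/2}=(X_1F)(F^{-1}X_2F^2)\cdots(F^{-(k-1)}X_kF^k)\;\rho^{1/2-k/p}.
\tag{B3}
$$

The $i$th factor equals $e^{yH_0}X_ie^{-yH_0}F$ with $y=(i-1)/(pT)\le\tau/\lambda$. By the lemma, its $p$-norm is at most $e\mu_p$.

The last factor has norm one at Schatten index $(1/2-k/p)^{-1}$. This index is admissible because $p\ge2n$. The reciprocal indices sum to $1/2$, so Hölder's inequality bounds the 2-norm of Eq. (B3) by $(e\mu_p)^k$. This proves Theorem 2(i).

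### B.3 Ground states

Take $p=\infty$ and $F=(1+H_0/E)^{-1/2}$. The hypothesis gives $\|\bar B_aF\|\le\sigma$.

Let $S=e^{-\tau H_0/(n\lambda)}$. Since $S\rho^{1/2}=\rho^{1/2}$,

$$
X_1\cdots X_k\rho^{1/2}=\prod_{i=1}^k\Big[\big(S^{-(i-1)}X_iS^{i-1}F\big)\big(F^{-1}S\big)\Big]\rho^{1/2},
$$

with factors ordered from left to right. The lemma bounds the first operator in each bracket by $e\sigma$. The second satisfies

$$
\|F^{-1}S\|^2\le\sup_{x\ge0}(1+x/E)e^{-2\tau x/(n\lambda)}\le1+\frac{n\lambda}{\tau E}.
$$

This proves Theorem 2(ii). ∎

## Appendix C: Complexity analysis

Below, $C$ denotes constants with the dependence stated before Theorem 3. Conditions (C) and (G) both persist when pump terms are deleted.

### C.1 Static moments under (C)

We use a counting argument of the type in Ref. [27]. Let $p$ be even and $d=\lceil\xi p\lambda/2\rceil$. At most $v_d\le Cd^D$ terms lie at distance less than $d$ from a given term. Expand $\operatorname{Tr}\rho\bar B^p$ into at most $r^p$ products, and join two factors if their distance is less than $d$.

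By Eq. (6), products with an isolated factor contribute at most $r^pK^pe^{-d/\xi}\le K^pr^{p/2}$.

Every other product has $c\le p/2$ connected components. Choose a rooted spanning tree in each. There are at most $2^p$ sets of roots, $r$ choices of term for each root, and $pv_d$ choices of parent and term for each other factor. If $pv_d\le r$, the number of these products is at most

$$
2^p\max_{c\le p/2}r^c(pv_d)^{p-c}\le2^p(rpv_d)^{p/2}.
$$

If $pv_d>r$, the trivial count $r^p$ obeys the same bound. Each product has norm at most $2^p$. Therefore

$$
\mu_p\le(4+K)\sqrt{rpv_d}\le C\sqrt{rp}\,(p\lambda)^{D/2}.
\tag{C1}
$$

### C.2 Energy bound under (G)

Write $P_jb_jP_j=c_jP_j$ and $\bar b_j=b_j-c_j$. Then

$$
\bar b_j=d_j+d_j^\dagger,\qquad d_j=(P_j+\tfrac12Q_j)\bar b_jQ_j,\qquad\|d_j\|\le2.
$$

Let $M=\sum_jd_j$. Since $d_j=d_jQ_j$, Cauchy–Schwarz gives $\|M\phi\|^2\le4r\sum_j\|Q_j\phi\|^2$ for every vector $\phi$. Hence $M^\dagger M\le4rH_0/E$.

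Each $d_j$ overlaps at most a constant number $\kappa\ge1$ of the $d_i$, so $\|[M,M^\dagger]\|\le8\kappa r$. It follows that

$$
\bar B^2\le2(M^\dagger M+MM^\dagger)\le16\kappa r\,(1+H_0/E).
\tag{C2}
$$

Theorem 2(ii) therefore applies with $\sigma=4\sqrt{\kappa r}$.

### C.3 Arbitrary observables

Use Eq. (C1) with $p=O(n\lambda)$, or use Eq. (C2). In either case, Theorem 2 gives an effective norm of order $n+1$ satisfying

$$
\Lambda\le\min\big\{2r,\ C\sqrt r\,(n\lambda)^{D+1}\big\}.
\tag{C3}
$$

Choose $n=O(\log(2r/\epsilon))$, with $n\ge m$ and the required parity, such that $2^{-n}(60r)^m\le\epsilon$. Theorem 1 then proves the first statement of Theorem 3.

### C.4 Local observables

Keep only the pump terms within distance $\ell$ of $A$, leaving $H_0$ and $\rho$ unchanged. There are at most $C\ell^D$ such terms. Denote the resulting signal and response by $G_\ell$ and $\chi_\ell$.

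We use the time-dependent Lieb–Robinson bound [28]. For a finite-range Hamiltonian with strength at most $J(t')$ per site, and operators $O,O'$ with bounded supports at distance $d$, its propagator $U$ satisfies

$$
\|[U^\dagger OU,O']\|\le C\|O\|\|O'\|\exp\Big(C\!\int\! J\,dt'-d\Big).
$$

If all $|\eta_a|\le1$, then $\int J\,dt'\le gt+C$. Duhamel's formula bounds $|G-G_\ell|$ by the integrated commutators of the evolved observable with the omitted pump terms. Summing over their distances gives a constant $v$ such that

$$
|G(\vec\eta)-G_\ell(\vec\eta)|\le Ce^{vt-\ell/2}.
\tag{C4}
$$

The nodes of Eq. (3) have $|\eta_a|\le mR=n/(4e\Lambda)$. Thus Eq. (C4) applies to them whenever $\Lambda\ge n$.

We first transfer this estimate to the derivatives. For $\ell\ge m$, apply Theorem 1 to both $G_\ell$ and $G_{\ell+1}$ with the same rule. Take $n\in\{\ell,\ell+1\}$ of the required parity, and take $\Lambda=C\ell^D\ge n$ larger than the norms of the centered truncated pumps. The bias bound and Eq. (C4) give

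$$
|\chi_{\ell+1}-\chi_\ell|\le C\ell^{Dm}\big(2^{-\ell}+e^{vt-\ell/2}\big).
$$

Since $G_\ell=G$ for large $\ell$, summation yields

$$
|\chi-\chi_\ell|\le Ce^{vt-\ell/4}.
\tag{C5}
$$

Now fix $\ell=\lceil4vt+C_1\ln(2/\epsilon)\rceil$. Choose $n$ of the required parity within two of $C_2\ln(\ell/\epsilon)$. Let $\Lambda$ be the larger of $n$ and the bound (C3) for the truncated pumps. Then $W\le C\ell^{Dm}$, and also $W=\widetilde O(\ell^{Dm/2})$ up to powers of $\ln(1/\epsilon)$.

Applying this rule to the full signal gives

$$
\begin{aligned}
|\mathcal R[G]-\chi|&\le|\mathcal R[G-G_\ell]|+|\mathcal R[G_\ell]-\chi_\ell|+|\chi_\ell-\chi|\\
&\le CWe^{vt-\ell/2}+2^{-n-1}W+Ce^{vt-\ell/4}.
\end{aligned}
$$

Choosing first $C_2$ and then $C_1$ large enough makes this at most $\epsilon/2$. Sampling as in Appendix A.3 takes $O(W^2/\epsilon^2)=\widetilde O((1+t)^{Dm}/\epsilon^2)$ shots. We use this rule or that of Appendix C.3, whichever is cheaper.

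The parameters of the rule do not depend on the position of $A$, so the bias bound extends to averages by linearity. This proves Theorem 3. Equation (8) follows from $|\chi|\le W+\epsilon/2$. ∎

## Appendix D: Lower bounds

### D.1 Reduction to first order

Suppose that one system has a signal $f(\eta)$ with $f(0)=0$, for an observable whose square is the identity. Superimpose $m$ independent copies on the same lattice. Let channel $a$ drive $\beta_a$ of them, and let $A_0$ be the product of their observables. Then

$$
G(\vec\eta)=\prod_af(\eta_a)^{\beta_a},\qquad\chi_0=f'(0)^m.
$$

It therefore suffices to construct a large linear response using at most $r/m$ pump terms.

### D.2 A local observable

On a large torus, with $\sigma_x^+=|1\rangle\langle0|$ and $n_x=\sigma_x^+\sigma_x^-$, take

$$
H_0=\tfrac12\sum_{\langle xy\rangle}(\sigma_x^+\sigma_y^-+\mathrm{h.c.})+(D+1)\sum_xn_x\ \ge\ \sum_xn_x.
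$$

The ground state is the vacuum. Let $t_0=\min\{t,(r/m)^{1/D}/3\}\ge1$. At time $t-t_0$, apply a kick with terms $b_x=e^{i\phi_x}\sigma_x^++\mathrm{h.c.}$ on the box $|x_i|\le\sqrt3\,t_0/2$. This box has at most $r/m$ sites, and (G) holds with $Q_x=n_x$.

Measure the Pauli operator $X$ at the origin. Let $\alpha_x$ be the one-particle amplitude to travel from $x$ to the origin in time $t_0$. Then $f(0)=0$, and a suitable choice of phases gives

$$
f'(0)=2\operatorname{Re}\Big(-i\sum_xe^{i\phi_x}\alpha_x\Big)=2\sum_x|\alpha_x|.
$$

As the torus grows, $|\alpha_x|\to\prod_i|J_{x_i}(t_0)|$, where $J_k$ is the Bessel function.

The identities $\sum_kJ_k(t_0)^2=1$ and $\sum_kk^2J_k(t_0)^2=t_0^2/2$ show that the indices $|k|\le\sqrt3\,t_0/2$ carry weight at least $1/3$. For these indices, consider the phase $k\vartheta-t_0\sin\vartheta$ in the Bessel integral. Where $|\sin\vartheta|\ge1/4$, its second derivative has modulus at least $t_0/4$. Elsewhere its first derivative is piecewise monotone with modulus at least $t_0/10$.

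Van der Corput's lemma [29] then gives $|J_k(t_0)|\le Ct_0^{-1/2}$. Hence $\sum_k|J_k(t_0)|\ge\sqrt{t_0}/(3C)$ over the same indices. For a large enough torus, $f'(0)=\Omega(t_0^{D/2})=\Omega(\sqrt{r_*})$, which proves (a).

### D.3 A thermal example

Take $k$ independent spins, where $k$ is the largest odd integer not exceeding $r/m$. Let $H_0=\sum_xn_x$ and $B=\sum_xX_x$. The Gibbs state is a product, so (C) holds.

Immediately after the kick, measure $-\operatorname{sgn}\sum_xY_x$. The outcomes of the $Y_x$ are independent signs of mean $-\tanh(1/2T)\sin2\eta$. Differentiating the mean of their majority gives

$$
f(0)=0,\qquad f'(0)=2\tanh\!\Big(\frac1{2T}\Big)\,k\binom{k-1}{(k-1)/2}2^{1-k}=\Omega(\sqrt r).
$$

This proves (b).

### D.4 Distinguishing two detectors

Put $\theta_0=2\epsilon/\chi_0\le1/2$. The detectors $\theta=\pm\theta_0$ have responses $\pm2\epsilon$, so a successful estimate distinguishes them.

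Any protocol using $M$ shots can be simulated from the $M$ independent random signs of the detector. Per sign, the relative entropy between the two cases is

$$
\theta_0\ln\frac{1+\theta_0}{1-\theta_0}\le3\theta_0^2.
$$

Success probability $2/3$ requires total variation distance at least $1/3$. Pinsker's inequality then gives $3M\theta_0^2\ge2/9$, that is, $M\ge\chi_0^2/(54\epsilon^2)$.

For coherent calls, use the unitary block encoding $\theta Z\otimes A_0+\sqrt{1-\theta^2}\,X\otimes1$. The two unitaries differ by $2\theta_0$ in norm. After $M$ calls, the final states differ by at most $2M\theta_0$ in trace distance. Hence $M\ge1/(6\theta_0)=\chi_0/(12\epsilon)$. This proves Theorem 4. ∎
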